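# How Much Can Bidder Asymmetry Raise Revenue in a First-Price Auction?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a first-price auction among $n$ bidders with independent private values. Cantillon compared this market with the symmetric market that has the same distribution of the highest value. She proved that asymmetry lowers revenue in the second-price auction, and conjectured the same for the first-price auction. We show that the conjecture is false for every $n\ge2$, with counterexamples arbitrarily close to every smooth symmetric market. We then determine the largest possible gain from asymmetry, over all bounded value distributions and all equilibria. The gain is a factor $1.0317\ldots$ for two bidders. It is smaller for every other $n$, and it equals $1+(1+o(1))/(9n)$ for large $n$. We also find how many symmetric bidders are needed to restore the comparison. The answer is $n+1$ for $n\le9$, and $(9/8+o(1))n$ in general.

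## I. Introduction

Bidders in procurement, timber and spectrum auctions differ in size and strength. It is commonly believed that such differences soften competition and hurt the seller. Cantillon [2] made this belief precise. Given value distributions $F_1,\dots,F_n$, her benchmark has $n$ bidders with the common distribution $(F_1\cdots F_n)^{1/n}$. The two markets offer the same potential surplus and differ only in how it is spread among the bidders.

She proved that the benchmark always earns at least as much in the second-price auction. For the first-price auction she established this for particular classes of distributions, and the general statement remained a conjecture. The obstacle is that asymmetric first-price equilibria rarely have a closed form.

Other work on revenue in these auctions falls into two groups.

1. Some papers compare auction formats or market structures under restrictions. These include ordered distributions [10], [14], two-point distributions [3], weak asymmetry [4], [5], and numerical examples [13].
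2. Some papers prove worst-case guarantees for welfare [9] or revenue [8]. These bound equilibrium performance from below, whereas the conjecture asks for an upper bound.

To our knowledge, neither group contains a counterexample to the conjecture or a sharp bound relative to its benchmark.

A similar equilibrium structure appears in the analysis of spectrum price competition by Ghosh and Sarkar [6]. Their sellers are statistically identical, and each is either unavailable or has one of several private quality levels. They show that equilibrium offers have no atoms and no gaps, and are sorted by quality. Indifference then ties each offer to the type that makes it, and this determines the equilibrium.

We use the analogous first-order condition for asymmetric bidders, in both directions. Read from bids to values, it expresses the benchmark in terms of the equilibrium, so we never have to solve for the equilibrium. It also lets us prescribe an equilibrium and recover a market that supports it. The recovery of values from bids is due to Guerre, Perrigne and Vuong [7], and Jin and Lu [9] used it for worst-case analysis.

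We first describe the structure of every equilibrium and give a small counterexample (Section III). We then obtain the exact worst-case ratio for any number of asymmetric bidders and any number of benchmark bidders (Section IV). The main new step reduces the revenue comparison to an inequality between two bid levels. Finally, we show that the usual regularity assumptions do not rescue the conjecture (Section V).

*The proofs are collected in the Appendix.*

## II. System Model

### A. Values, Strategies and Payoffs

One object is sold to $n\ge2$ risk-neutral bidders. Bidder $i$ privately observes her value $V_i$, which has distribution function (d.f.) $F_i$. Values are independent, nonnegative and bounded. The distributions may have atoms, gaps and different supports.

A strategy assigns a distribution over nonnegative bids to each value. A highest bidder wins, and ties are resolved by any fixed rule. The winner's payoff is her value minus her bid. The others receive zero.

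### B. Equilibrium

**Definition 1.** A strategy profile is an *equilibrium* if, almost surely, each bidder's bid maximizes her expected payoff given her value. Its *revenue* $R$ is the expected highest bid.

### C. The Symmetric Benchmark

Let $H=\prod_iF_i$ be the d.f. of the highest value, and let $S=-\log H$.

**Definition 2.** For $N\ge2$, $R_N^*$ is the expected second-highest of $N$ independent values with d.f. $H^{1/N}$.

By revenue equivalence, this is the revenue of the symmetric equilibrium of the first-price auction among these $N$ bidders. Put
$$\alpha=\frac{N-1}{N},\qquad \Psi(s)=1-Ne^{-\alpha s}+(N-1)e^{-s},\qquad \Psi(\infty)=1 .$$
Then
$$R_N^*=\int_0^\infty\Psi(S(v))\,dv. \tag{1}$$
We will use $\Psi(s)=\alpha s^2/2+O(s^3)$ as $s\to0$, and the identities
$$\Psi'(s)=(N-1)(e^{-\alpha s}-e^{-s})\ge0,\qquad \Psi(s)+\frac{\Psi'(s)}{\alpha}=1-e^{-s}. \tag{2}$$

**Conjecture (Cantillon [2]).** $R\le R_n^*$.

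### D. A Class of Smooth Markets

We call a market *smooth* if all $F_i$ have a common support $[0,\bar v]$ and densities that are positive and infinitely differentiable on it. Such d.f.s are strictly log-concave near $0$. Lebrun [12] showed that the equilibrium in which nobody bids above her value is then essentially unique. Our proofs do not use this fact, but it shows that our smooth counterexamples do not depend on equilibrium selection. Our upper bounds do not assume smoothness.

## III. The Asymmetric Auction: Structure and Construction of Equilibria

### A. Structure of an Equilibrium

Fix an equilibrium, and let $G_i$ be the d.f. of bidder $i$'s bid. Define
$$B=\prod_jG_j,\qquad W_i=\prod_{j\ne i}G_j,\qquad L=\inf\{b:B(b)>0\},\qquad U=\inf\{b:B(b)=1\}.$$

A bid of zero guarantees a nonnegative payoff. So the winner almost surely bids at most her value. Hence $U<\infty$, and $H(v)=0$ for $v<L$. If $L=U$, then $R=L\le R_N^*$. We assume $L<U$ from now on.

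**Theorem 1.** *Each $G_i$ is locally Lipschitz on $(L,\infty)$. There is a set $D$, containing all but countably many points of $(L,U)$, on which all $G_i$ are differentiable and $B',W_i'>0$. For $b\in D$ define*
$$r(b)=\frac{B(b)}{B'(b)},\qquad p_i(b)=r(b)\frac{G_i'(b)}{G_i(b)},\qquad \varphi_i(b)=b+\frac{r(b)}{1-p_i(b)}. \tag{3}$$
*Then:*

1. *$p(b)$ belongs to $\Delta_n=\{p\in[0,1)^n:\sum_ip_i=1\}$;*
2. *each $\varphi_i$ is nondecreasing on $D$;*
3. *almost surely, if bidder $i$ bids $b>L$, then $b\in D$ and $V_i=\varphi_i(b)$.*

The *share* $p_i(b)$ is the probability that bidder $i$ is the winner, given that the winning bid is $b$. By (3), a bidder with a larger share has a larger *margin* $\varphi_i(b)-b$. Part 2 holds even across bids that bidder $i$ never submits.

Theorem 1 is the asymmetric counterpart of the structure theorems in [6]. Results of this kind are known; see [11] for regular distributions and [9] for general ones. We include a short proof by convexity.

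### B. Construction of Equilibria

The margins at a bid determine the shares at that bid.

**Definition 3.** For $m\in(0,\infty)^n$ let
$$r[m]=\frac{n-1}{\sum_j1/m_j},\qquad p_i[m]=1-\frac{r[m]}{m_i}.$$
The vector $m$ is *admissible* if $p_i[m]\ge0$ for all $i$.

In an equilibrium, the vector $m_i=\varphi_i(b)-b$ is admissible, with $r[m]=r(b)$ and $p[m]=p(b)$. The next lemma is a converse.

**Lemma 1.** *Let $m:(0,U]\to(0,\infty)^n$ be smooth, with $p_i[m(b)]>0$ for all $i$ and $b$. Put*
$$\varphi_i(b)=b+m_i(b),\qquad G_i(b)=\exp\Big(-\int_b^U\frac{p_i[m(x)]}{r[m(x)]}\,dx\Big).$$
*Suppose that $\varphi_i'>0$ and $\varphi_i(0+)=G_i(0+)=0$. Then the bids $\varphi_i^{-1}(V_i)$ form an equilibrium of the market $F_i=G_i\circ\varphi_i^{-1}$, and*
$$-\log F_i(v)=\int_0^U\mathbf 1\{\varphi_i(b)>v\}\,\frac{p_i[m(b)]}{r[m(b)]}\,db. \tag{4}$$

### C. A Counterexample

As in [6], let each participant be either inactive or of a known strength. Bidder 1 has value $5$ with probability $1/4$. Bidder 2 has value $4$ with probability $1/5$. Otherwise a bidder has value $0$ and bids $0$. Equilibria of such two-point markets are described in [3].

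Let the positive types randomize on $(0,1]$ so that
$$G_1(b)=\frac3{4-b},\qquad G_2(b)=\frac4{5-b},\qquad 0\le b\le1 .$$
They earn $4$ and $3$ respectively at every bid in $(0,1]$, and no more elsewhere. So this is an equilibrium. Here $H=3/5$ on $[0,4)$ and $H=3/4$ on $[4,5)$. Therefore
$$R=1-12\log\tfrac{16}{15}=0.2255\ldots,\qquad R_2^*=4\Big(1-\sqrt{\tfrac35}\Big)^2+\Big(1-\sqrt{\tfrac34}\Big)^2=0.2211\ldots$$
The asymmetric market earns about $2\%$ more than its benchmark.

## IV. Revenue Relative to the Symmetric Benchmark

We first compare the values behind two different bids (Lemmas 2 and 3). This gives a lower bound on $R_N^*$ (Lemma 4), and then the exact worst case (Theorems 2 and 3).

**Definition 4.** For $p\in\Delta_n$ let
$$J(p)=\sum_{i,j}\frac{p_ip_j}{1-\min(p_i,p_j)},\qquad J_n=\inf_{p\in\Delta_n}J(p).$$
For admissible $w$ and $m$ let
$$Q(w,m)=\sum_{i,j}p_i[w]\,p_j[m]\min(w_i,m_j).$$

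Note that $Q(m,m)=r[m]\,J(p[m])$. The function $Q$ need not increase in $w$, because raising a low margin also raises its share. Nevertheless, its worst case relative to $r[m]$ lies on the diagonal.

**Lemma 2.** *If $w$ and $m$ are admissible and $w\ge m$ coordinatewise, then $Q(w,m)\ge J_n\,r[m]$.*

**Lemma 3.** *In every equilibrium, for all $b<c$ in $D$,*
$$\sum_{i,j}p_i(c)\,p_j(b)\min\big(\varphi_i(c),\varphi_j(b)\big)\ge b+J_n\,r(b).$$

**Lemma 4.** *Let $s(b)=-\log B(b)$. In every equilibrium,*
$$R_N^*\ge L+\int_L^U\big[\Psi(s(b))+J_n\Psi'(s(b))\big]\,db .$$

The idea behind Lemma 4 is as follows. View each bidder as the best of a Poisson collection of prospects, each carrying a value and its equilibrium bid. The benchmark deals all the prospects at random to $N$ owners. Take the prospect with the highest bid, and the highest-bidding prospect of a different owner. The benchmark's second-highest value is at least the smaller of their two values. Lemma 3 bounds the expectation of that minimum.

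We can now state the main result.

**Theorem 2.** *Let $n,N\ge2$. Every equilibrium of every $n$-bidder market satisfies*
$$R\le\max\Big\{1,\ \frac{N}{(N-1)J_n}\Big\}\,R_N^* .$$
*The constant is the smallest possible. When it exceeds $1$, it is approached by smooth markets.*

The extremal markets resemble the example of Section III-C. Each bidder rarely has a substantial value, and stronger bidders have one more often.

Let $\rho_n$ be the constant for $N=n$. Equal shares give $J=n/(n-1)$, so $\rho_n=n/((n-1)J_n)$.

**Theorem 3.**

1. *We have $(n-1)(J_n-1)\ge8/9$, and the left side tends to $8/9$ as $n\to\infty$. Hence*
$$\rho_n\le\frac{9n}{9n-1},\qquad \rho_n=1+\frac{1+o(1)}{9n}.$$
2. *We have*
$$\rho_2=\max_{0<t\le1}\frac{2t(1+t)}{1+2t^2+t^3}=1.0317\ldots,$$
*and $\rho_n<\rho_2$ for every $n\ge3$.*

So asymmetry never raises revenue by more than $3.2\%$. The conjecture also becomes true once the benchmark has a few more bidders. This is in the spirit of Bulow and Klemperer [1], although here the added bidders bring no added surplus.

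**Corollary 1.** *The inequality $R\le R_N^*$ holds for all $n$-bidder markets and all their equilibria if and only if $(N-1)(J_n-1)\ge1$. In particular it holds whenever $8(N-1)\ge9(n-1)$. The least $N$ for which it holds is $n+1$ for $2\le n\le9$, and is $(9/8+o(1))n$ as $n\to\infty$.*

**Remark 1.** Suppose $N$ symmetric bidders merge into $n\ge2$ firms, and each firm's value is the highest value among its members. This leaves $H$ unchanged. So the merger cannot raise revenue if $8(N-1)\ge9(n-1)$. The condition covers every merger when $N\le10$, for any value distribution.

## V. Pending Question: Do Regularity Assumptions Restore the Conjecture?

The extremal markets put most of their probability near zero. One might hope that the conjecture holds for well-behaved distributions, or for weak asymmetry. It does not.

**Theorem 4.** *Let $n\ge2$, and let $F$ have a positive, infinitely differentiable density $f$ on its support $[0,1]$. For all small $\eta>0$ there are smooth markets $(F_1^\eta,\dots,F_n^\eta)$ on $[0,1]$ such that:*

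1. *the densities and each of their derivatives converge uniformly to those of $F$ as $\eta\to0$;*
2. *$F_1^\eta\le\dots\le F_n^\eta$;*
3. *$R>R_n^*$.*

In particular, $\rho_n>1$ for every $n$. If $(\log f)''<0$ on $[0,1]$, the perturbed densities are log-concave too. They then have increasing hazard rates and increasing virtual values. So the conjecture fails even when these properties hold and the bidders are ordered by stochastic dominance.

**Remark 2.** The gain is of order $\eta^2$, which agrees with the first-order revenue equivalence of [4]. It comes from unequal shares near the top of the support. For two uniform bidders, the proof shows that small share differences raise $R-R_2^*$ at values above $9/10$ and lower it at values below $9/10$.

## VI. Conclusion and Future Work

Asymmetry can benefit the seller in a first-price auction, and it does so near every smooth symmetric market. We have found the largest possible benefit for each number of bidders. We have also found the number of symmetric bidders needed to offset it.

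Our results do not decide whether $R\le R_n^*$ holds throughout the narrower family $F_i=H^{a_i}$ with arbitrary $H$. The corresponding question for auctions of several units also remains open.

## Appendix

### A. Proofs of the Results of Section III

We prove Lemmas 5 and 6, and use them to prove Theorem 1. Let $K_i$ be the closed support of $G_i$.

**Lemma 5.** *Each $G_i$ is continuous on $(L,\infty)$. If $b\in K_i$ and $b>L$, there is $v>b$ such that*
$$(v-x)W_i(x)\le(v-b)W_i(b)\quad\text{for all }x>L. \tag{5}$$
*No $b>L$ belongs to exactly one of the sets $K_i$.*

*Proof.* Fix $L<c<b_0$. Suppose a bid $b\ge b_0$ is optimal at value $v$. It wins with positive probability, so $v\ge b$. The bid $(c+b_0)/2$ then earns at least $\eta=B(c)(b_0-c)/2>0$. Hence $v-b\ge\eta$.

Suppose bidder $j$ has an atom at $b>b_0$. If a rival also has an atom there, the two tie for the highest bid with positive probability. One of them loses such a tie with positive probability. Since her margin is at least $\eta$, she gains from a small raise. So no rival has an atom at $b$.

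For $i\ne j$ we have $W_i(b)>W_i(b-)$. Moving an optimal bid of bidder $i$ from $(b-\delta,b)$ to $b+\delta$ would gain at least $\eta(W_i(b)-W_i(b-))-2\delta$. This is positive for small $\delta$. So the rivals of $j$ almost never bid in $(b-\delta,b]$. Then $j$ gains by lowering her bid, a contradiction. Since $b_0>L$ was arbitrary, continuity follows.

A bid $x>L$ by bidder $i$ therefore wins with probability exactly $W_i(x)$. A point $b>L$ of $K_i$ is a limit of optimal bids. Along a subsequence, the corresponding values converge to some $v$, and $v>b$ by the first paragraph. Passing to the limit gives (5).

If $b$ belonged only to $K_i$, then $W_i$ would be a positive constant near $b$. This contradicts (5). ∎

**Lemma 6.** *The functions $1/B$ and $1/W_i$ are convex on $(L,\infty)$.*

*Proof.* Suppose $1/B$ exceeds its chord $\ell$ somewhere on an interval $[c,d]$. For small $\varepsilon>0$, the function $1/B(x)-\ell(x)-\varepsilon(x-c)(d-x)$ has an interior maximizer $b$. So there is a quadratic $\psi$ with $\psi''<0$ such that $\psi\ge1/B$ near $b$, with equality at $b$.

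Let $I=\{i:b\in K_i\}$ and $k=|I|$. If $k=0$, then $B$ is constant near $b$, and $\psi$ has a local minimum there. This is impossible, so $k\ge2$ by Lemma 5. Near $b$,
$$\sum_{i\in I}\log W_i=(k-1)\log B+\text{constant}. \tag{6}$$

For $i\in I$, take $v_i$ from (5) and put $y_i=1/(v_i-b)$. Near $b$,
$$\log W_i(x)\le\log W_i(b)+\log\frac{v_i-b}{v_i-x}. \tag{7}$$
Combine (6), the bound $\log B\ge-\log\psi$, and (7) for the other members of $I$. This gives a smooth lower bound on $\log W_i$ that is also tight at $b$. So $\log W_i$ is differentiable at $b$, with derivative $y_i$.

By (6), $\log B$ has derivative $\sigma=\sum_{i\in I}y_i/(k-1)$ at $b$. Since $B/W_i=G_i$ is nondecreasing, $y_i\le\sigma$.

By (6) and (7), near $b$,
$$\psi(x)\ge\frac1{B(x)}\ge\pi(x):=\frac1{B(b)}\prod_{i\in I}\Big(\frac{v_i-x}{v_i-b}\Big)^{1/(k-1)},$$
with equality at $b$. Hence $\psi''(b)\ge\pi''(b)$. But
$$\frac{\pi''(b)}{\pi(b)}=\sigma^2-\frac{\sum_{i\in I}y_i^2}{k-1}=\frac{\sum_{i\in I}y_i(\sigma-y_i)}{k-1}\ge0 .$$
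This contradicts $\psi''<0$. So $1/B$ is convex.

Now suppose $1/W_i$ exceeds its chord $\ell$ somewhere on an interval. Let $b$ be the leftmost maximizer of $1/W_i-\ell$ on that interval. It is an interior point.

*Case i: $b\notin K_i$.* Then $1/W_i=G_i/B$ is convex near $b$. A convex function with an interior maximum is constant, which contradicts the choice of $b$.

*Case ii: $b\in K_i$.* By (5), $1/W_i-\ell$ lies above an affine function that touches it at $b$. Since $b$ is an interior maximizer, that affine function is a positive constant. But $1/W_i-\ell$ vanishes at the endpoints, a contradiction. ∎

*Proof of Theorem 1.* By Lemma 6, the functions $B$, $W_i$ and $G_i=B/W_i$ are locally Lipschitz on $(L,\infty)$. They are differentiable outside a countable set. Let $D$ be the set of points of $(L,U)$ at which all of them are differentiable.

The point $U$ lies in some $K_j$, hence in at least two of them. So $B<1$ and $W_i<1$ on $(L,U)$. A nonincreasing convex function that equals $1$ at $U$ has negative slope wherever it exceeds $1$. Thus $B',W_i'>0$ on $D$.

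Logarithmic differentiation gives $\sum_ip_i=1$ and $1-p_i=rW_i'/W_i>0$. This proves part 1, and shows that $\varphi_i=b+W_i/W_i'$.

So $\varphi_i(b)$ is the zero of the tangent to $1/W_i$ at $b$. For $b<c$, convexity puts the tangent at $c$ above the tangent at $b$ on $[c,\infty)$. Since $\varphi_i(c)>c$, part 2 follows.

Bids above $L$ and outside $D$ have probability zero. At an optimal bid $b\in D$ we have $(V_i-b)W_i'(b)=W_i(b)$. This proves part 3. ∎

*Proof of Lemma 1.* Under the stated strategies, bidder $i$'s bid has d.f. $G_i$. Also $(\log W_i)'=(1-p_i[m])/r[m]=1/m_i$. Hence
$$\frac{d}{db}\big[(v-b)W_i(b)\big]=\frac{W_i(b)}{m_i(b)}\big(v-\varphi_i(b)\big).$$
So $\varphi_i^{-1}(v)$ is optimal in $(0,U]$. A bid of $0$ wins with probability zero, and a bid above $U$ is worse than $U$. Equation (4) restates the definition of $F_i$. ∎

### B. Proofs of the Results of Section IV

We prove Lemmas 2–4 in order, then Theorems 2 and 3, and then Corollary 1.

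*Proof of Lemma 2.* Minimize $Q(w',m')/r[m']$ over admissible pairs with $m\le m'\le w'\le w$. This set is compact. Rename a minimizer $(w,m)$. It suffices to show $Q(w,m)\ge Q(m,m)$ for this pair.

That is clear if $w=m$, or if $\min_jw_j\ge\max_jm_j$. We assume neither holds and derive a contradiction.

Choose $i$ to maximize $w_i/m_i$, so that $w_i>m_i$. The function $r[\cdot]$ is strictly increasing and homogeneous of degree one. Hence
$$r[m]<r[w]\le\frac{w_i}{m_i}\,r[m].$$
Put $q=r[m]/m_i$ and $\tilde q=r[w]/w_i$. Then $\tilde q\le q\le1$.

*Step 1: $\tilde q^{\,2}\ge(n-1)/n$.* We may assume $\tilde q<1$. Then lowering $w_i$ slightly keeps the pair feasible.

Let $h(u)=\sum_jp_j[m]\min(u,m_j)$. This function is concave and nondecreasing, and $Q=\sum_jp_j[w]h(w_j)$. The weights $\theta_j=r[w]/((n-1)w_j)$ are positive and sum to one. Direct differentiation gives
$$\frac{\partial p_j[w]}{\partial\log w_i}=\tilde q\,(\mathbf 1\{j=i\}-\theta_j).$$
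Let $A$ be the left derivative of $h$ at $w_i$. By minimality, the left derivative of $Q$ in $\log w_i$ is nonpositive:
$$\tilde q\Big(h(w_i)-\sum_j\theta_jh(w_j)\Big)+(1-\tilde q)w_iA\le0. \tag{8}$$

If $A=0$, then $h(w_i)=\max h$, and (8) forces $h(w_j)=\max h$ for all $j$. The largest $m_j$ has a positive share, so this means $\min_jw_j\ge\max_jm_j$. We excluded that case. Thus $A>0$.

Concavity gives $h(w_j)-h(w_i)\le A(w_j-w_i)$. Also $\sum_j\theta_jw_j=\frac n{n-1}\tilde qw_i$. So (8) implies
$$Aw_i\Big(1-\frac n{n-1}\tilde q^{\,2}\Big)\le0 .$$
This completes Step 1, and it follows that $q^2\ge(n-1)/n$.

*Step 2: raising $m_i$ lowers the ratio.* Let $I=\{j:p_j[m]>0\}\cup\{i\}$ and $k=|I|\ge2$. For $j\notin I$,
$$m_j=r[m]=\frac{k-1}{\sum_{l\in I}1/m_l}. \tag{9}$$
Raise $m_i$ slightly and keep the other coordinates in $I$ fixed. Raise the coordinates outside $I$ so that (9) continues to hold.

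Put $\tau_j=r[m]/((k-1)m_j)$ for $j\in I$. These weights are positive and sum to one. Along this path, shares outside $I$ stay zero, and for $j\in I$,
$$\frac{d\,p_j[m]}{d\log m_i}=q\,(\mathbf 1\{j=i\}-\tau_j),\qquad \frac{d\log r[m]}{d\log m_i}=\frac q{k-1}.$$
The share of $i$ increases and the other shares in $I$ are positive, so $m$ stays admissible. It stays below $w$, because $m_i<w_i$ and $r[m]<r[w]\le w_j$ for all $j$.

Let $g(u)=\sum_jp_j[w]\min(u,w_j)$, so that $Q=\sum_jp_j[m]g(m_j)$. The function $g$ is nondecreasing and $1$-Lipschitz, and every $m_j\ge r[m]$. So the right derivative of $Q$ in $\log m_i$ is at most
$$q\,(m_i-r[m])+(1-q)m_i=m_i(1-q^2)\le\frac{m_i}n .$$

On the other hand, $Q>r[m]$. Indeed, every $w_j$ exceeds $r[m]$, and so does every $m_j$ with a positive share. Therefore
$$Q\,\frac{d\log r[m]}{d\log m_i}>\frac{r[m]\,q}{n-1}=\frac{m_iq^2}{n-1}\ge\frac{m_i}n .$$
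So $Q/r[m]$ has a negative right derivative. This contradicts minimality. ∎

*Proof of Lemma 3.* Put $m_i=\varphi_i(b)-b$, $w_i=\varphi_i(c)-b$ and $w_i^0=\varphi_i(c)-c$. The vectors $m$ and $w^0$ are admissible. By Theorem 1, $w\ge m$.

Let $\theta$ and $\theta^0$ be the probability vectors proportional to $1/w_i$ and $1/w_i^0$. Then
$$p_i[w]=1-(n-1)\theta_i,\qquad p_i(c)=1-(n-1)\theta_i^0 .$$
The ratio $\theta_i/\theta_i^0$ is proportional to $1-(c-b)/w_i$, which increases with $w_i$. This has two consequences.

First, $\theta_i\le\theta_i^0\le1/(n-1)$ at the smallest coordinate of $w$. That is where $\theta_i$ is largest, so $w$ is admissible.

Second, $\sum_i\theta_ih(w_i)\ge\sum_i\theta_i^0h(w_i)$ for every nondecreasing $h$. Take $h(u)=\sum_jp_j(b)\min(u,m_j)$. Lemma 2 then gives
$$\sum_ip_i(c)h(w_i)\ge\sum_ip_i[w]h(w_i)=Q(w,m)\ge J_nr(b).$$
Adding $b$ to both sides proves the lemma. ∎

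*Proof of Lemma 4.* We have $s(U)=0$ and $s'=-1/r$ almost everywhere. On $\{L<b<c<U\}$ define the measure
$$d\mu=\alpha\,e^{-s(c)/N-\alpha s(b)}\,\frac{dc\,db}{r(c)\,r(b)} .$$
Integrating over $c$ shows that its marginal in $b$ has density $\Psi'(s(b))/r(b)$.

Fix $v>L$, and put
$$a_v(b)=\sum_ip_i(b)\mathbf 1\{\varphi_i(b)>v\},\qquad \sigma(b)=\int_b^U\frac{a_v(x)}{r(x)}\,dx .$$
Since $a_v\le1$, we have $\sigma\le s$.

We claim that $\sigma(L)\le S(v)$. By Theorem 1, the set $\{\varphi_i>v\}$ agrees, up to a null set, with an interval $(c_i,U)$, where $L\le c_i\le U$. Almost surely, a bid above $c_i$ by bidder $i$ comes from a value above $v$. So $F_i(v)\le G_i(c_i)$. Since $p_i/r=(\log G_i)'$,
$$\sigma(L)=-\sum_i\log G_i(c_i)\le S(v).$$

Replacing $s$ by $\sigma$ in the exponent only increases the density of $\mu$. Make this replacement, and integrate first over $c$ and then over $b$. We obtain
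$$\int a_v(c)\,a_v(b)\,d\mu\le\int_L^U\Psi'(\sigma(b))\frac{a_v(b)}{r(b)}\,db=\Psi(\sigma(L))\le\Psi(S(v)).$$

Now integrate over $v>L$. Recall that $\Psi(S(v))=1$ for $v<L$. By (1) and Lemma 3,
$$\begin{aligned}
R_N^*-L&\ge\int\sum_{i,j}p_i(c)p_j(b)\Big(\min\big(\varphi_i(c),\varphi_j(b)\big)-L\Big)\,d\mu\\
&\ge\int_L^U\big(b-L+J_nr(b)\big)\frac{\Psi'(s(b))}{r(b)}\,db .
\end{aligned}$$
Finally, $\int_x^U\Psi'(s(b))/r(b)\,db=\Psi(s(x))$. By Tonelli's theorem, the term $b-L$ therefore contributes $\int_L^U\Psi(s(x))\,dx$. ∎

*Proof of Theorem 2.* We prove the bound in Part I and its sharpness in Part II.

*Part I.* By (2),
$$R=L+\int_L^U(1-B(b))\,db=L+\int_L^U\Big[\Psi(s(b))+\frac{\Psi'(s(b))}\alpha\Big]db .$$
All terms are nonnegative. Comparing them with those in Lemma 4 gives $R\le\max\{1,1/(\alpha J_n)\}R_N^*$.

*Part II.* If all values and bids equal $1$, then $R=R_N^*=1$. So the constant is at least $1$. The function $J$ is continuous on $\Delta_n$. It therefore suffices to approach the ratio $1/(\alpha J(p))$ by smooth markets, for each $p\in\Delta_n$ with positive coordinates.

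Put $x_i=1-p_i$ and $x_*=\min_ix_i$. Fix $0<\varepsilon<1$ and $0<\delta<\varepsilon/3$. Let $\chi_0$ and $\chi_1$ be smooth nondecreasing functions that rise from $0$ to $1$ on $[\delta,2\delta]$ and $[\varepsilon-\delta,\varepsilon]$ respectively. For $0<b\le\varepsilon$ define
$$\frac1{m_i(b)}=(1-\chi_0(b))\frac{n-1}b+\chi_0(b)\big[(1-\chi_1(b))x_i+\chi_1(b)x_*\big].$$

We check the hypotheses of Lemma 1 with $U=\varepsilon$.

- The right side is nonincreasing in $b$, so $\varphi_i'\ge1$.
- With $y_i=1/m_i$, positivity of the shares reads $(n-1)y_i<\sum_jy_j$. This holds for $x$ and for positive constant vectors, hence for their convex combinations.
- On $(0,\delta]$ we have $\varphi_i(b)=nb/(n-1)$, and $G_i(b)$ is proportional to $b$.

The last item also shows that $F_i$ is linear near $0$. Moreover, $\varphi_i(\varepsilon)=\varepsilon+1/x_*$ for all $i$. So Lemma 1 yields a smooth market and an equilibrium.

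Let $\delta\to0$ with $\varepsilon$ fixed. On $[2\delta,\varepsilon-\delta]$ we have $r=1$ and the shares equal $p$. On $[\varepsilon-\delta,\varepsilon]$ we have $1/r\le1$. So $s(b)\to\varepsilon-b$ for $0<b\le\varepsilon$, and
$$R\to\int_0^\varepsilon(1-e^{-t})\,dt=\frac{\varepsilon^2}2+O(\varepsilon^3).$$

Next fix $v>0$ and take $\delta<v/4$. Suppose $b\le2\delta$ and $\varphi_i(b)>v$. Then $1/m_i(b)<2/v$, and $1/m_j(b)\le1/m_i(b)+1$ for all $j$. Hence $1/r(b)\le2(1+2/v)$. So these bids make a vanishing contribution to (4), and
$$S(v)\to S_\varepsilon(v):=\sum_ip_i\int_0^\varepsilon\mathbf 1\{b+1/x_i>v\}\,db .$$

Let $T(v)=\sum_ip_i\mathbf 1\{1/x_i>v\}$. Then
$$\varepsilon T(v)\le S_\varepsilon(v)\le\varepsilon T(v-\varepsilon),\qquad \int_0^\infty T(v)^2\,dv=J(p).$$
By (1) and bounded convergence,
$$R_N^*\to\int_0^\infty\Psi(S_\varepsilon(v))\,dv=\frac{\alpha J(p)}2\,\varepsilon^2+O(\varepsilon^3).$$
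Letting $\varepsilon\to0$ gives the ratio $1/(\alpha J(p))$. ∎

*Proof of Theorem 3.* Put $\kappa_n=(n-1)(J_n-1)$, so that $\rho_n=n/(n-1+\kappa_n)$.

*Part 1.* Order the shares as $p_1\ge\dots\ge p_n$. Let $P_k=p_1+\dots+p_k$ and $P_0=0$. Then
$$J(p)=\sum_k\frac{P_k^2-P_{k-1}^2}{1-p_k},\qquad J(p)-1=\sum_k\frac{(P_k+P_{k-1})\,p_k^2}{1-p_k}. \tag{10}$$
Since $\sum_k(1-p_k)=n-1$, the Cauchy–Schwarz inequality gives
$$(n-1)(J(p)-1)\ge\Big(\sum_kp_k\sqrt{P_k+P_{k-1}}\Big)^2 .$$

By concavity, the $k$th summand is at least $\int_{P_{k-1}}^{P_k}\sqrt{2x}\,dx$. For $k=1$ it exceeds this integral by $(1-2\sqrt2/3)\,p_1^{3/2}$, and $p_1\ge1/n$. Hence
$$\kappa_n\ge\Big(\frac{2\sqrt2}3+\Big(1-\frac{2\sqrt2}3\Big)n^{-3/2}\Big)^2\ge\frac89. \tag{11}$$

For the limit, take $P_k=(k/n)^{2/3}$. The shares are then decreasing and at most $n^{-2/3}$. The first numerator in the second sum of (10) is $n^{-2}$. For $k\ge2$ we have $p_k\le\frac23n^{-2/3}(k-1)^{-1/3}$, so the $k$th numerator is at most
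$$\frac8{9n^2}\Big(\frac k{k-1}\Big)^{2/3}.$$
Summing gives $\kappa_n\le8/9+o(1)$.

*Part 2.* For $n=2$ write $p=(1,t)/(1+t)$ with $0<t\le1$. By (10),
$$J(p)=\frac{1+2t^2+t^3}{t(1+t)} .$$
This gives the formula for $\rho_2$. The maximizer is the unique positive root of $t^4+2t^3+2t^2-2t-1$, which is about $0.7836$.

Taking $t=4/5$ shows that $\rho_2\ge360/349>1.0315$. For $n\ge4$, Part 1 gives $\rho_n\le36/35<1.029$. For $n=3$, (11) gives $\kappa_3>0.909$, so $\rho_3<3/2.909<1.0313$. ∎

*Proof of Corollary 1.* The constant in Theorem 2 equals $1$ exactly when $(N-1)(J_n-1)\ge1$, that is, when $N-1\ge(n-1)/\kappa_n$. Theorem 3 now gives the sufficient condition and the asymptotic formula.

For $n\le9$, the choice $N=n+1$ satisfies the sufficient condition. The choice $N=n$ fails by Theorem 4, whose proof below does not use this corollary. Hence every smaller $N$ fails too. ∎

### C. Proof of the Result of Section V

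We perturb the shares while keeping the distribution of the winning bid fixed. Revenue is then unchanged, and we show that the benchmark revenue falls.

*Proof of Theorem 4.* Take $N=n$. In the symmetric market with d.f. $F$, the equilibrium bid at value $v$ is
$$v-F(v)^{1-n}\int_0^vF(x)^{n-1}\,dx .$$
Its inverse $\varphi$ is smooth on $(0,U]$, with $\varphi'>0$. Put $m(b)=\varphi(b)-b$. All shares equal $1/n$, and $r=\alpha m$.

*Construction.* Choose numbers $t_1>\dots>t_n$ with sum zero. Choose a smooth function $e\ge0$, not identically zero, with compact support in $(0,U)$. Define
$$p_i(b)=\frac1n+\eta t_ie(b),\qquad m_i(b)=\frac{r(b)}{1-p_i(b)} .$$
For small $\eta$, Lemma 1 applies to $(m_1,\dots,m_n)$. The resulting equilibrium has shares $p_i$ and the original function $r$. So $B$ and $R$ do not depend on $\eta$. At $\eta=0$ we have $R=R_n^*$.

Near $1$, $F_i^\eta$ equals $F$. Near $0$, it is a multiple of $F$, with a factor that is smooth in $\eta$. In between it is jointly smooth in $(\eta,v)$, by the inverse function theorem. So the market is smooth and part 1 holds.

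We have $p_1\ge\dots\ge p_n$, and hence $\varphi_1\ge\dots\ge\varphi_n$. Part 2 follows from (4).

*The benchmark.* Let $S_\eta=-\sum_i\log F_i^\eta$. The distribution of bidder $i$ depends on $i$ and $\eta$ only through $\eta t_i$. So $S_\eta-S_0=\sum_iZ(\eta t_i,\cdot)$ for a single smooth function $Z$ with $Z(0,\cdot)=0$. Since $\sum_it_i=0$, this difference is $O(\eta^2)$ uniformly on $(0,1]$.

Define $\Lambda$ by $\Lambda(0)=0$ and
$$\Lambda'(v)=\Psi'(S_0(v))=(n-1)F(v)^{n-1}(1-F(v)).$$
The function $\Psi''$ is bounded. So (1), (4) and Fubini's theorem give
$$\begin{aligned}
R_n^*-R&=\int_0^1\Lambda'(v)\big(S_\eta(v)-S_0(v)\big)\,dv+O(\eta^4)\\
&=\int_0^U\sum_ip_i\big(\Lambda(\varphi_i)-\Lambda(\varphi)\big)\frac{db}r+O(\eta^4).
\end{aligned}$$

Write $z_i=\eta t_ie(b)$. On the support of $e$,
$$\varphi_i-\varphi=m\Big(\frac{z_i}\alpha+\frac{z_i^2}{\alpha^2}\Big)+O(\eta^3).$$
Expand $\Lambda$ to second order, and use $\sum_iz_i=0$ and $\alpha+1/n=1$. This gives
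$$R_n^*-R=\frac{\eta^2\sum_it_i^2}{\alpha^3}\int_0^Ue(b)^2\Big[\Lambda'(\varphi(b))+\frac{m(b)}{2n}\Lambda''(\varphi(b))\Big]db+O(\eta^3). \tag{12}$$

At $b=U$ we have $\Lambda'(1)=0$, $\Lambda''(1)=-(n-1)f(1)<0$ and $m(U)>0$. So the bracket is negative on some interval $(b_0,U]$, which does not depend on $e$. Choose $e$ with support in $(b_0,U)$. Then $R>R_n^*$ for all small $\eta>0$, which proves part 3. ∎

For two uniform bidders, $m=v/2$ at value $v=\varphi(b)$. The bracket in (12) then equals $v(9-10v)/8$, which gives Remark 2.
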